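\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\func}[1]{\texttt{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathrel{\mathcal{R}}}
\newcommand{\LL}{\mathrel{\mathcal{L}}}
\newcommand{\tup}[1]{\langle #1 \rangle}

\begin{document}

\title{Range Reporting and the Four Kinds of Dynamic Integer Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider a dynamic set of $n$ colored $w$-bit integers, and queries
  whose answer a finite automaton can compute from the order of the
  elements and of a constant number of query points. These are the
  queries definable in monadic second-order logic. We determine the
  optimal query time of every such query, as a function of both $n$ and
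  $w$, when updates may take time polynomial in $w$. There are exactly
  four possibilities: constant time, the time of predecessor search in
  a list, the time of predecessor search among arbitrary integers, and
  the time of partial sums. One can decide which case applies, and the
  lower bounds hold unconditionally in the cell-probe model.

  The constant class turns out to be exactly what reduces to
  one-dimensional range reporting. Every first-order query in it
  inherits the bounds of Mortensen, Pagh and P\u{a}tra\c{s}cu: linear
  space, $O(\lg w)$ time per update and $O(\lg\lg w)$ time per query.
  The query algorithm does not need to find out where its query points
  lie. It collects a constant amount of information by range reporting,
  and evaluates the query on an invented word consistent with that
  information. We show that whenever this method could give a wrong
  answer, the query encodes predecessor search.
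\end{abstract}

\section{Introduction}

We maintain a set $S \subseteq \{0,\dots,2^w-1\}$ of at most $n$
integers under insertions and deletions. Each element has a color from
a fixed finite alphabet $\Sigma$, so that $S$, read from left to right,
spells a word. A query names a constant number of points on the line
and asks a question about this word. It may ask whether an interval is
empty, whether an interval contains a match of a regular expression,
for the color of a predecessor, or for the parity of a rank.

Our upper bounds are for the word RAM with $w$-bit words, and our lower
bounds are for the cell-probe model with $w$-bit cells and addresses. We
assume $w \ge 3\log_2 n$ and allow Las Vegas randomization. Update times
are amortized expected, and query times are expected. We write $\lg x$
for $\log_2(x+2)$, and take $\log_w n$ to be at least 1.

For a long time, every dynamic problem of this kind beyond plain lookup
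was solved by predecessor search or by something slower. Mortensen, Pagh
and P\u{a}tra\c{s}cu \cite{mpp} found an exception. Following the static
structure of Alstrup, Brodal and Rauhe \cite{abr}, they studied the query
$\func{findany}(a,b)$, which returns some element of $S\cap[a,b]$ if there
is one. In linear space, they support it in time $O(\lg\lg w)$ with
updates in time $O(\lg w)$, or in time $O(1)$ with updates in time
$O(w^\eps)$, for any constant $\eps>0$. They argued that range reporting
should be counted among the basic forms of integer search.

This raises two questions. Which problems can avoid predecessor search in
the same way? And are there other basic forms of search, with their own
query times, that have been overlooked? We answer both for all
finite-state queries.

\subsection{Regular Queries}

A \emph{cut} is a half-integer. Cuts $x_1\le\dots\le x_r$ split the word
of $S$ into $r+1$ possibly empty pieces $u_0,\dots,u_r$. A \emph{regular
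query} is given by a finite monoid $M$, a morphism $\eta:\Sigma^*\to M$,
and a function $F$ on $M^{r+1}$. Its answer on the cuts $x_1,\dots,x_r$ is
\[ F\bigl(\eta(u_0),\dots,\eta(u_r)\bigr). \]
By the classical correspondence between automata and logic, the Boolean
regular queries are those definable in monadic second-order logic, using
the colors, the order on $S$, and comparisons with the cuts. If a query
is first-order definable, $M$ can be taken aperiodic, that is, with no
nontrivial subgroup. A query can also take an element of $S$ as a
parameter: it takes two cuts, and rejects unless exactly one element lies
between them. Throughout, $r$ and $M$ are constants.

\subsection{The Four Classes}

Let
\[ P(n,w)=\min\left\{\log_w n,\;
   \frac{\lg w}{\lg\bigl(\lg w\,/\lg\log_w n\bigr)}\right\}. \]
P\u{a}tra\c{s}cu and Thorup \cite{pt14} support dynamic predecessor search
in time $O(P(n,w))$ per operation, and in time $O(\lg\log_w n)$ when the
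keys have $O(\lg n)$ bits.

\begin{theorem}\label{thm:main}
Every regular query belongs to one of the following four classes, and the
class can be computed from $M$, $\eta$ and $F$.
\begin{center}
\begin{tabular}{c|c|l}
class & time $T$ & a typical member\\ \hline
\textup{I}   & $1$            & is a given interval empty?\\
\textup{II}  & $\lg\log_w n$  & color of the last non-white element before a given element\\
\textup{III} & $P(n,w)$       & color of the predecessor of a given integer\\
\textup{IV}  & $\log_w n$     & parity of the rank of a given integer
\end{tabular}
\end{center}
For any constant $\eps>0$, there is a data structure with query time $O(T)$
and update time $O(w^\eps\lg n)$. Every data structure with update time
$w^{O(1)}$ has query time $\Omega(T)$, regardless of its space.
\end{theorem}

The four bounds are all different, for instance when
$\lg w=\lg^{1/3}n$. For $w=\Theta(\lg n)$, classes II and III have the same
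cost, and every regular query takes time $\Theta(1)$, $\Theta(\lg\lg n)$ or
$\Theta(\lg n/\lg\lg n)$.

Most of our work goes into class I. The next theorem says that range
reporting accounts for all of it.

\begin{theorem}\label{thm:reduce}
Every query in class~\textup{I} has a linear-space data structure, built
from $O(1)$ range reporting structures, with the following costs. A query
takes $O(1)$ calls to $\func{findany}$ and $O(1)$ other steps. An update
takes $O(1)$ updates to the range reporting structures and
$O(\lg n+\lg w)$ other steps. If $M$ is aperiodic, the latter bound is
$O(\lg w)$.
\end{theorem}

Thus a first-order query either admits updates in time $O(\lg w)$ and
queries in time $O(\lg\lg w)$, or needs query time $\Omega(\lg\log_w n)$
even with update time $w^{O(1)}$. For queries that look only inside an
interval, the boundary has a simple description.

\begin{corollary}\label{cor:infix}
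Let $L$ be a regular language. Deciding whether the word inside a given
interval belongs to $L$ is in class~\textup{I} if and only if $L$ is a
Boolean combination of languages $\Sigma^*K\Sigma^*$ with $K$ regular.
Otherwise it is in class~\textup{III} or~\textup{IV}.
\end{corollary}

For example, we can test in constant time whether an interval contains a
match of $b(aa)^*b$, although this requires counting modulo two over long
stretches. Testing whether the interval begins with an $a$ is as hard as
predecessor search.

We should be plain about the limits of these results. They do not improve
range reporting itself, and they do not address the conjecture of
\cite{mpp} that query time $O(\lg\lg w)$ is optimal for update time
$O(\lg w)$. They classify queries with finitely many possible answers, not
queries that list elements. We also make no claim that our update times
are optimal.

\subsection{Earlier Work}

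Miltersen \cite{mil} connected prefix problems in monoids to colored
predecessor search. Frandsen, Miltersen and Skyum \cite{fms} studied word
and prefix problems on an array under substitutions. They showed that
groups lead to partial sums, and that aperiodic monoids can be handled in
time $O(\lg\lg n)$.

The closest work is that of Amarilli, Jachiet and Paperman \cite{ajp}. They
classify dynamic membership in regular languages by the cost of the
slowest operation, and also consider prefix and infix queries. The
separation of their constant class rests on a conjecture. We measure query
time alone and allow slower updates. This makes membership trivial, so the
two classifications are incomparable. In our setting the difficulty comes
from the query points, of which there may be any constant number.
Enumeration of answers under updates is a related line of work
\cite{ns,ads}.

Several of our ideas have precedents. Our data structure is a dynamic
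relative of Simon's factorization forests \cite{simon}, which give
constant-time infix queries on a static array \cite{boj}. We keep it stable
by letting the word itself choose the breakpoints, as in locally consistent
parsing \cite{msu}. Induction over $\mathcal J$-classes, and moving group
elements along a run, both appear in \cite{ajp}. Our lower bounds refine the
reductions of \cite{mil,fms,ajp}, and rest on the results of
P\u{a}tra\c{s}cu and Thorup \cite{pt06,pt07} and of Fredman and Saks
\cite{fs}. What is new is a single obstruction that determines the class of
a query, together with an algorithm that needs only range reporting when
the obstruction is absent.

\section{Conflicts}\label{sec:conflicts}

We may assume that $\eta$ is onto and that only the empty word is mapped to
$1$. To arrange this, replace $M$ by $\eta(\Sigma^+)$ with a new identity
adjoined, which preserves aperiodicity.

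We recall Green's relations \cite{pin}. In $M$, we call $x$ a \emph{factor}
of $uxv$, a \emph{prefix} of $xv$, and a \emph{suffix} of $ux$. Two elements
are in the same \emph{$\mathcal J$-class} if each is a factor of the other.
We write $x\RR y$ if each is a prefix of the other, and $x\LL y$ if each is a
suffix of the other. Two standard facts are used constantly, often without
mention.
\begin{itemize}
\item If $x$ and $y$ lie in a $\mathcal J$-class $J$, $x$ is a factor of $z$,
  and $z$ is a factor of $y$, then $z\in J$.
\item If $x$ is a prefix of $y$ and they lie in the same $\mathcal J$-class,
  then $x\RR y$. The same holds for suffixes and $\LL$.
\end{itemize}

\begin{lemma}\label{lem:green}
Let $J$ be a $\mathcal J$-class.
\begin{enumerate}
\item[(a)] If $x\RR x'$, $px=px'$, and $x,px\in J$, then $x=x'$.
  Symmetrically, if $x\LL x'$, $xp=x'p$, and $x,xp\in J$, then $x=x'$.
\item[(b)] If $m=ayb$ with $a,b,m\in J$, then $mtm=m$ for some $t$. Moreover,
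  $mtx=x$ whenever $x\RR m$, and $xtm=x$ whenever $x\LL m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $px\LL x$, we have $qpx=x$ for some $q$. As $x$ is a prefix of
$x'$, also $qpx'=x'$. Hence $x=qpx=qpx'=x'$.
(b) Write $a=mu$ and $b=vm$, and let $t=uyv$. The last claim follows because
$m$ is a prefix, respectively a suffix, of $x$.
\end{proof}

A word with $j$ cuts is summarized by a \emph{tuple} $g=(m_0,\dots,m_j)$ over
$M$. Its \emph{value} is $|g|=m_0\cdots m_j$. Tuples are concatenated by
multiplying the last entry of the first with the first entry of the second,
and an element of $M$ is a tuple with no cuts. Write $g\equiv g'$ if $g$ and
$g'$ have the same number of cuts and the same value, and
\[ F(\alpha g\beta)=F(\alpha g'\beta) \]
for all tuples $\alpha,\beta$ that bring the number of cuts to $r$. This
relation is preserved by concatenation.

A \emph{core} is a tuple with at least one cut whose first entry, last entry
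and value all lie in one $\mathcal J$-class. A \emph{frame} for a core $g$ is a
pair $(a,b)$ such that $a$, $b$ and $a|g|b$ all lie in one $\mathcal J$-class,
possibly a different one. A \emph{conflict} consists of a core $g$ and two
frames $(a,b)$ and $(a',b')$ with
\[ a|g|b=a'|g|b'=m \qquad\text{and}\qquad agb\not\equiv a'gb'. \]
We call $m$ the value of the conflict. The conflict is \emph{empty} if
$g=(1,\dots,1)$. It is \emph{full} if $|g|$ and $m$ lie in the same
$\mathcal J$-class.

Intuitively, a core can be repeated many times without changing its
surroundings, and so can a framed core. A conflict says that the answer
depends on which frame surrounds the cuts, however far away that frame may
be. The classes of Theorem~\ref{thm:main} are defined as follows.
\begin{center}
\begin{tabular}{cl}
I   & There is no conflict.\\
II  & There is a conflict, but none is empty or full.\\
III & There is an empty conflict, but no full one.\\
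IV  & There is a full conflict.
\end{tabular}
\end{center}
Each condition can be checked by a finite search. The next lemma is what
allows a query algorithm to invent the parts of the word it has not seen.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $J$ be a $\mathcal J$-class, and let $g_1,\dots,g_s$ be cores, none of which
has a conflict with value in $J$. Let
\[ H=y_0g_1y_1\cdots g_sy_s, \qquad H'=y'_0g_1y'_1\cdots g_sy'_s, \]
where all $y_i,y'_i\in J$ and $|H|=|H'|\in J$. Then $H\equiv H'$.
\end{lemma}

\begin{proof}
We use induction on $s$. The case $s=0$ is trivial, and the case $s=1$ is the
absence of conflicts.

Let $s\ge2$. The elements $m=y_0|g_1|y_1$ and $m'=y'_0|g_1|y'_1$ lie in $J$ and
are prefixes of $|H|$. Hence $m\RR m'$, and $m=m'u$ for some $u$. Put
$z=y'_1u$. Then $y'_0|g_1|z=m$, so $z\in J$ and $z\RR y'_1$. Since $g_1$ has no
conflict with value $m$, we get $y_0g_1y_1\equiv y'_0g_1z$. Therefore
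$H\equiv y'_0g_1K$ and $H'=y'_0g_1K'$, where
\[ K=zg_2y_2\cdots g_sy_s, \qquad K'=y'_1g_2y'_2\cdots g_sy'_s. \]
The values of $K$ and $K'$ lie in $J$, and $|K|\RR z\RR y'_1\RR|K'|$.
Multiplying either value on the left by $y'_0|g_1|$ gives $|H|$. By
Lemma~\ref{lem:green}(a), $|K|=|K'|$, and by induction $K\equiv K'$.
\end{proof}

\section{The Data Structure}\label{sec:structure}

Number the $\mathcal J$-classes as $J_0=\{1\},J_1,\dots,J_d$, so that a factor
of an element never has a larger index than the element. The \emph{value} of an
interval is the image under $\eta$ of the word inside it. Its \emph{level} is the
index of the $\mathcal J$-class of its value. Extending an interval cannot
decrease its level.

For $k\ge1$, a \emph{$k$-window} is an inclusion-minimal run of consecutive
elements of $S$ having level at least $k$. No $k$-window contains another, so
their first elements and their last elements come in the same order. The
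\emph{height} of an element is the largest $k$ for which it is the last element
of a $k$-window. Heights are at least $1$, since the $1$-windows are the single
elements. Let $c=|M|+1$.

\begin{lemma}\label{lem:height}
At most $|M|$ of the $k$-windows have elements on both sides of a given cut. If
an interval contains no element of height above $k$, and at least $c$ elements of
height $k$, then its value is in $J_k$.
\end{lemma}

\begin{proof}
Suppose that $k$-windows $[s,t]$ and $[s',t']$, with $s<s'$ and $t<t'$, both cross
the cut, and that their parts left of the cut have the same value. Then $[s',t]$
has the same value as $[s,t]$, contradicting the minimality of $[s',t']$. This
proves the first claim.

The interval in the second claim contains no $(k+1)$-window, so its level is at
most $k$. It contains the last elements of $c$ different $k$-windows, at most
$|M|$ of which cross its left boundary. So it contains a $k$-window.
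\end{proof}

For $1\le k\le d+1$, let $X_k$ consist of the elements of height at least $k$,
together with two sentinels outside the universe. For $0\le k\le d$, a
\emph{$k$-node} is an open interval between consecutive members of $X_{k+1}$, which
we call its \emph{endpoints}. The elements of height $k$ in a $k$-node are its
\emph{pivots}. They divide it into $(k-1)$-nodes, its \emph{children}. There is a
single $d$-node, the root, and a $0$-node contains no elements. By
Lemma~\ref{lem:height},
\begin{equation}\label{eq:key}
\text{every subinterval of a $k$-node with at least $c$ pivots has its value in $J_k$.}
\end{equation}
Let $D=3c$. A pivot is \emph{outer} if its node has fewer than $D$ pivots on its
left, or fewer than $D$ on its right.

For every $k$ we store:
\begin{enumerate}
\item the $k$-windows, with predecessor structures for their first elements and for
  their last elements;
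\item $X_k$ as a doubly linked list, with a predecessor structure, where each link
  holds the value of the $(k-1)$-node it spans;
\item a range reporting structure for $X_k$, and another for the outer pivots of
  height $k$.
\end{enumerate}
A hash table maps each element to its color, its height and its places in these
lists. With van Emde Boas trees as predecessor structures \cite{veb,willard}, the
total space is $O(n)$.

\subsection{Implementation of Updates}

Call it a \emph{product query} to ask for the value of an interval.

\begin{lemma}\label{lem:update}
An update takes $O(1)$ product queries on the set before the update, $O(1)$
operations on predecessor and range reporting structures, and $O(1)$ other steps.
\end{lemma}

\begin{proof}
Let $x$ be the key inserted or deleted. Let $A$ and $B$ be the parts of $S$ strictly
to the left and to the right of $x$. Windows contained in $A$ or in $B$ are the same
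before and after the update. Call the other windows \emph{critical}. The value of any
interval, before or after the update, can be obtained from at most two product
queries, one in $A$ and one in $B$.

Consider a critical $k$-window, in either word, whose last element $t$ lies in $B$.
Write it as $put$, where $ut$ is an initial segment of $B$. If $u$ and $ut$ had the
same level, then $\eta(u)\RR\eta(ut)$, and hence $\eta(pu)\RR\eta(put)$. This would
contradict the minimality of the window. So the level $j$ of $ut$ exceeds that of
$u$, which means that $t$ is the last element of the first $j$-window in $B$.
Symmetrically, a critical window begins at $x$, or at the first element of the last
$j$-window in $A$, for some $j$.

Item~1 therefore gives $O(1)$ candidates for the critical windows. We test a candidate
by computing its level, and its levels with the first or the last element removed.
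This yields all changes to the windows, and hence $O(1)$ changes of height and $O(1)$
changes to the lists. We locate these changes by predecessor search.

The only nodes needing a new value are the new nodes and those around $x$. There are
$O(1)$ of them, and we compute their values before modifying anything. Finally, a pivot
of height $k$ can change its outer status only if it is within $D$ steps, in $X_k$, of a
change to $X_k$ or $X_{k+1}$. We recheck these pivots by walking along the list.
\end{proof}

A balanced search tree holding the value of each subtree answers product queries, and is
updated, in time $O(\lg n)$. In Section~\ref{sec:others} we dispense with this tree when
$M$ is aperiodic.

\subsection{Implementation of Queries}\label{sec:resolve}

Fix the query cuts. For an interval $I$, let $\tup{I}$ be the tuple describing the word
inside $I$ and the cuts inside $I$. We describe a procedure $\func{resolve}(v)$ which, given
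the endpoints of a node $v$, returns a tuple equivalent to $\tup{v}$. The answer to the query
is $F$ applied to the result for the root.

Divide the cuts of a $k$-node into \emph{groups}, placing two consecutive cuts in the same
group if fewer than $D$ pivots separate them. The groups can be found without knowing the
endpoints of the node. Between consecutive cuts, call $\func{findany}$ on $X_k$, and walk up
to $D$ steps in each direction from the result.

The \emph{span} of a set of cuts is the interval from the first to the last. The span of a
group has fewer than $rD$ pivots. A group $G$ is \emph{interior} if the node has at least $D$
pivots before its span and at least $D$ after it. Its \emph{neighborhood} $N(G)$ is then the
closed interval from the $c$-th pivot before the span to the $c$-th pivot after it. At least
$c$ pivots separate $N(G)$ from any other neighborhood, from any other cut, and from either
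endpoint of the node.

We use a subroutine $\func{core}(G)$ with the following specification. For an interior group
$G$ of a $k$-node, it returns a core $g$ that has no conflict with value in $J_k$, and
satisfies
\begin{equation}\label{eq:spec}
\tup{N(G)}\equiv x\,g\,x' \quad\text{for some } x,x'\in M.
\end{equation}
The elements $x$ and $x'$ need not be known. This subroutine is the only part of the algorithm
that depends on the class of the query.

Now let $v$ be a $k$-node. If $v$ has no cuts, we return its stored value, and if $k=0$, we
return $(1,\dots,1)$. Otherwise we find the groups, and walk $D$ steps inward from each endpoint
of $v$. If some group has fewer than $D$ pivots on both sides, then $v$ has $O(1)$ children. We
resolve them all, and concatenate the results with the values of the pivots.

In the remaining case we split $v$ into three parts. If the first group has fewer than $D$ pivots
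before it, the \emph{left part} extends through the child containing the last cut of that group.
Otherwise the left part is empty. The \emph{right part} is symmetric. These two parts consist of
$O(1)$ children and pivots, which we reach by walking and resolve recursively. Let $\lambda$ and
$\rho$ be their values.

The \emph{middle part} contains just the interior groups $G_1,\dots,G_s$, where possibly $s=0$. Let
$g_i=\func{core}(G_i)$. By \eqref{eq:key} and \eqref{eq:spec}, the tuple of the middle part is
equivalent to
\begin{equation}\label{eq:form}
y_0g_1y_1\cdots g_sy_s \quad\text{for some } y_0,\dots,y_s\in J_k,
\end{equation}
and its value $z$ lies in $J_k$. Here we have absorbed the unknown elements from \eqref{eq:spec}
into the $y_i$. This leaves each $y_i$ in $J_k$, since it is still a factor of $z$.

We can compute $z$. By walking, find the value $p$ of the middle part up to its $c$-th pivot, and
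the value $p'$ from its $c$-th last pivot onward. Then $z\RR p$ and $z\LL p'$, and $\lambda z\rho$
is the stored value of $v$, which lies in $J_k$. These conditions determine $z$. Indeed, if $z'$
also satisfies them, then $z\rho\RR z\RR z'\RR z'\rho$. Lemma~\ref{lem:green}(a) gives
$z\rho=z'\rho$, and its symmetric form gives $z=z'$.

Finally, we search for any $y'_0,\dots,y'_s\in J_k$ such that $y'_0g_1y'_1\cdots g_sy'_s$ has value
$z$. The search takes constant time, and succeeds by \eqref{eq:form}. By the Exchange Lemma, the
tuple found is equivalent to that of the middle part. This completes $\func{resolve}$.

\paragraph{Anchored cores.}
An \emph{anchor} for a group $G$ is a member of $X_k$ that lies in the span of $G$, or is nearest to
the span on one side. Given an anchor for an interior group, we can walk over $N(G)$ and resolve the
$O(1)$ children in it. This gives a tuple $g\equiv\tup{N(G)}$. By \eqref{eq:key}, its value is in
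$J_k$. Its first entry has as a prefix the value of an interval with $c$ pivots, so this entry is also
in $J_k$, and likewise for the last entry. Hence $g$ is a core with value in $J_k$. We call it the
\emph{anchored core} of $G$.

\section{Queries Without Predecessor Search}\label{sec:classone}

Assume that the query has no conflict. We now implement $\func{core}$ using only range reporting and
pointers. The difficulty is a group that lies within a single child, far from both ends of its node.
No range query between its cuts gives an anchor, and the search for one is a predecessor search.

We get around this with a procedure $\func{probe}(G,k)$. Here $G$ is the nonempty set of all cuts in
some $k$-node $u$, whose endpoints we do not know. The procedure returns either
\begin{enumerate}
\item[(i)] the endpoints of $u$, or
\item[(ii)] a core $g$ such that $\tup{u}\equiv xgx'$ for some $x,x'\in M$.
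\end{enumerate}

With this procedure, $\func{core}(G)$ for an interior group of a $k$-node is simple. If
$\func{findany}$ finds a pivot in the span of $G$, that pivot is an anchor. Otherwise $G$ is the set of
all cuts in one child, and we call $\func{probe}(G,k-1)$. Outcome (i) gives an anchor. Whenever we have
an anchor, we return the anchored core. In outcome (ii), the core we receive already satisfies
\eqref{eq:spec}.

It remains to implement $\func{probe}(G,k)$. For $k=0$, we return the core $(1,\dots,1)$, which equals
$\tup{u}$. For $k\ge1$ there are three cases, which we distinguish by calls to $\func{findany}$.

\paragraph{The span of $G$ contains no pivot.}
Then $G$ is one group, lying in one child, and we call $\func{probe}(G,k-1)$. If this returns a core, we
return the same core. This is valid because $u$ has no cuts outside that child.

Otherwise we have an anchor, and we walk along $X_k$ in both directions to test whether $G$ is interior.
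If it is not, we meet a member of $X_{k+1}$. This is an endpoint of $u$, and a link in $X_{k+1}$ gives
the other, so we have outcome (i). If $G$ is interior, its anchored core gives outcome (ii).

\paragraph{The span of $G$ contains an outer pivot.}
We walk at most $D$ steps in each direction from this pivot. We meet an endpoint of $u$, and obtain
outcome (i).

\paragraph{The span of $G$ contains a pivot, but no outer pivot.}
The first pivot in the span has at least $D$ pivots on its left, and these all precede the span. The same
holds on the right. So all the groups $G_1,\dots,G_s$ of $u$ are interior. Let $g_i=\func{core}(G_i)$. As
in \eqref{eq:form}, we have
\[ \tup{u}\equiv H=y_0g_1y_1\cdots g_sy_s, \qquad y_0,\dots,y_s,|H|\in J_k. \]
This time we cannot learn $|H|$, and we do not try. We search for any $y'_0,\dots,y'_s\in J_k$ such that
$H'=y'_0g_1y'_1\cdots g_sy'_s$ has its value in $J_k$, and we return $H'$.

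The first and last entries of $H'$ are in $J_k$, so $H'$ is a core. Since $|H|$ and $|H'|$ lie in the same
$\mathcal J$-class, $|H|=x|H'|x'$ for some $x,x'$. The elements $xy'_0$ and $y'_sx'$ are factors of $|H|$,
so they lie in $J_k$. The Exchange Lemma now applies to $H$ and $xH'x'$, and gives $\tup{u}\equiv xH'x'$.
This is outcome (ii).

\subsection{Analysis}

At index $k$, the procedures $\func{resolve}$ and $\func{probe}$ may call $\func{core}$ at the same index.
Every other recursive call has index $k-1$. Correctness follows by induction on $k$, treating
$\func{core}$ first at each index. The recursion has depth $O(d)$, and each call makes $O(1)$ further
calls. So a query takes $O(1)$ calls to $\func{findany}$ and $O(1)$ other steps.

Together with Lemma~\ref{lem:update}, this proves Theorem~\ref{thm:reduce}, apart from its last sentence.
With the constant-time structure of \cite{mpp}, it also proves the upper bound of Theorem~\ref{thm:main} for
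class I.

\section{Upper Bounds for the Other Classes}\label{sec:others}

We keep using the range reporting structure with query time $O(1)$ and update time $O(w^\eps)$.

\paragraph{Class III.}
Implement $\func{core}$ by finding an anchor through predecessor search in $X_k$, and returning the anchored
core. This core has its value in $J_k$. Any conflict of it with value in $J_k$ would be full, so the
specification is met. With the predecessor structure of \cite{pt14}, the query time is $O(P(n,w))$.

\paragraph{Class II.}
Maintain order-preserving labels of $O(\lg n)$ bits on the elements of $S$, with $O(\lg n)$ amortized
relabelings per update \cite{bender}. Keep the labels of each $X_k$ in the structure of \cite{pt14}. This adds
$O(\lg n\lg w)$ to the update time. Given an element of $S$, we can now find its predecessor in $X_k$ in time
$O(\lg\log_w n)$.

To implement $\func{core}(G)$, look for any element of $S$ in the span of $G$. If there is none, return
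$(1,\dots,1)$, which satisfies \eqref{eq:spec}. Otherwise, the last member of $X_k$ at or before that element is
an anchor, and we return the anchored core. The specification is met because there are no empty or full conflicts.

\paragraph{Class IV.}
Here the standard solution suffices. Keep $S$ in the leaves of a B-tree of degree $\Theta(w^{\eps/2})$. Each node
stores its position in its parent, and the value of every run of consecutive children. An update takes time
$O(w^\eps\log_w n)$. A query locates each cut by predecessor search, and computes every $\eta(u_i)$ by climbing the
tree, in time $O(\log_w n)$.

\paragraph{Faster updates for aperiodic monoids.}
If $M$ is aperiodic, two elements related by both $\RR$ and $\LL$ are equal \cite{pin}. It follows that no function
$F$ has a full conflict. Indeed, let $g$ be a core with first entry $l$, and let $(a,b)$ and $(a',b')$ be frames with
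the same value $m$, in the $\mathcal J$-class of $|g|$. Then $al\RR m\RR a'l$ and $al\LL l\LL a'l$, so $al=a'l$. The
last entries agree by symmetry, and hence $agb=a'gb'$.

A product query is the regular query $F(m_0,m_1,m_2)=m_1$. So the algorithm for class III answers it, on our own data
structure, with $O(1)$ predecessor searches and calls to $\func{findany}$. The latter can also be done by predecessor
search. Product queries therefore take time $O(\lg w)$ without the balanced tree, and Lemma~\ref{lem:update} completes
the proof of Theorem~\ref{thm:reduce}.

\section{Lower Bounds}\label{sec:lower}

Fix a conflict, with core $g$, frames $(a_0,b_0)$ and $(a_1,b_1)$, and value $m$. Fix $\alpha$ and $\beta$ with
\[ F(\alpha a_0gb_0\beta)\ne F(\alpha a_1gb_1\beta). \]
Let $e=|g|$, and let $l$ and $l'$ be the first and last entries of $g$. Lemma~\ref{lem:green}(b) gives elements $t$ and
$\tau$ such that
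\begin{equation}\label{eq:ids}
ete=e,\quad etl=l,\quad l'te=l',\qquad
m\tau m=m,\quad m\tau a_i=a_i,\quad b_i\tau m=b_i \quad(i=0,1).
\end{equation}
For an empty conflict, we take $t=1$.

Represent each element of $M$ by a fixed word, with $1$ represented by the empty word. A tuple is then represented by a
word with designated places for its cuts. We divide the universe into blocks of constant size, each holding one such
word. The contents of a block can be changed by $O(1)$ updates, and the positions of its cuts can be computed without
probes. All our queries use the cuts of $\alpha$, of $\beta$, and of one copy of $g$. Let $t_u=w^{O(1)}$ be the update
time.

\subsection{Conflicts Encode Predecessor Search}

In the static colored predecessor problem, we store a set $Y$ of $\nu$ keys of $\ell$ bits, with colors $\chi(y)\in\{0,1\}$.
A query asks for the color of the predecessor of a given integer. We use two cases of the tradeoff of P\u{a}tra\c{s}cu and
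Thorup, proved in \cite{pt06} and extended to randomized queries with constant error in \cite{pt07}. They are obtained by
setting the space parameter of that tradeoff to $\Theta(\lg w)$.

\begin{theorem}[\cite{pt06,pt07}]\label{thm:pt}
With $\nu\cdot w^{O(1)}$ cells, colored predecessor queries need $\Omega(\lg\log_w\nu)$ probes if $\ell=2\log_2\nu\le w$. They
need $\Omega(P(\nu,w))$ probes if $\ell=w-O(1)$ and $w\ge3\log_2\nu$.
\end{theorem}

We may allow public coins here, since Newman's sampling argument \cite{newman} removes them at the cost of a factor $O(w)$ in
space.

\begin{lemma}\label{lem:pred}
A query with a conflict needs time $\Omega(\lg\log_w n)$. A query with an empty conflict needs time $\Omega(P(n,w))$.
\end{lemma}

\begin{proof}
Let $N=2^\ell$, and assume without loss of generality that $0\in Y$. We store
\[ \alpha\;\;\sigma_0\,g\;\sigma_1\,g\;\cdots\;\sigma_{N-1}\,g\;\sigma_N\;\;\beta. \]
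Here $\sigma_0=a_{\chi(0)}$ and $\sigma_N=b_{\chi(\max Y)}$. For $i\in Y\setminus\{0\}$, we set
$\sigma_i=b_{\chi(i^-)}\,\tau\,a_{\chi(i)}$, where $i^-$ is the previous key of $Y$. Every other $\sigma_i$ is $t$.

A key of color $\chi$ thus starts a stretch of value $a_\chi e(te)^jb_\chi=m$, for some $j\ge0$, and consecutive stretches are
separated by $\tau$. To find the color $\chi$ of the predecessor of $i$, place the cuts in the copy of $g$ following $\sigma_i$. The
query then sees the tuple
\[ \alpha\,(m\tau)^{k}\,a_\chi\,(et)^{j}\;g\;(te)^{j'}\,b_\chi\,(\tau m)^{k'}\,\beta \]
for some $j,j',k,k'\ge0$. By \eqref{eq:ids}, this equals $\alpha a_\chi gb_\chi\beta$. So the answer reveals $\chi$.

Call the word in which every $\sigma_i$ is $t$ the \emph{background}. It does not depend on $Y$, and $Y$ can be loaded into it, or
unloaded, by $O(\nu)$ updates. In general the background has $O(N)$ elements, so we take $N=\Theta(n)$ and $\nu=\sqrt N$. For an empty
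conflict, $g$ and $t$ are represented by empty words, and the background has $O(1)$ elements. Then we take $\ell=w-O(1)$ and
$\nu=\Theta(n)$.

It remains to obtain a static structure of small size. Build the background, and consider rounds that load and unload an instance,
each using at most $C\nu$ updates for a constant $C$. After some fixed sequence of rounds, every instance can be loaded with at most
$2C\nu t_u$ expected probes. Otherwise we could go on choosing expensive instances forever, violating the amortized bound.

The memory after this fixed sequence depends only on the coins, so the query algorithm can read it for free. Now load $Y$, and store
the cells that change in a static hash table \cite{fks}. We give up if the loading or the query exceeds a large constant times its
expected cost. By Markov's inequality, this causes only a small constant error. The table has $O(\nu t_u)$ cells, and queries slow down
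by a constant factor. Theorem~\ref{thm:pt} finishes the proof.
\end{proof}

\subsection{Full Conflicts Encode Partial Sums}

The next lemma is the chronogram bound of Fredman and Saks \cite{fs}. We include a proof of the version we need, with an arbitrary
modulus and amortized, randomized updates.

\begin{lemma}\label{lem:sums}
Fix $q\ge2$ and $C$, and let $N$ be a power of two. Consider an array of $N$ entries of $\mathbb Z_q$, initially zero, in which each
entry is assigned once and queries ask for prefix sums. If initialization and all the assignments take at most $Nw^C$ expected probes in
total, then the query time is $\Omega(\log_w N)$.
\end{lemma}

\begin{proof}
Assign uniformly random values to the entries in bit-reversal order. Stop after a uniformly random number $T\in(N/2,N]$ of assignments,
and ask for a uniformly random prefix. Let $B=\Theta(w^{C+2})$ be a power of two with $B\ge8$. For each $K=B^i\le N/2$ with $i\ge1$,
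\emph{epoch} $i$ consists of the last $K$ assignments, excluding the last $K/B$. It suffices to show that the query probes a cell last
written in epoch $i$ with probability $\Omega(1)$.

Divide the array into $K$ equal blocks, numbered from $0$. Each receives exactly one of the last $K$ assignments. Choose a uniformly
random query in each block. Condition on these queries, on $T$, on the coins, and on the values assigned outside the epoch.

For odd $j\le K-3$, consider the difference between the answers in blocks $j+1$ and $j-1$. It includes every entry of block $j$, and no
entry of any other odd block. At least $K/2-1-K/B\ge K/4$ of these blocks receive an assignment from the epoch. So the $K$ answers have
conditional entropy at least $(K/4)\log_2q$.

Now list the addresses and contents of the cells written after the epoch. Any given assignment is among the last $K/B$ with probability
at most $2K/(BN)$. So the list has expected length $O(Kw^{C+1}/B)=O(K/w)$ bits. Simulate each query on the memory from before the epoch,
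overwritten by the list. The simulation is correct unless the real query probes a cell last written in the epoch. If $\delta$ is the
average probability of an incorrect simulation, Fano's inequality and concavity give
\[ (K/4)\log_2q\;\le\;O(K/w)+K\bigl(H_2(\delta)+\delta\log_2q\bigr), \]
where $H_2$ is the binary entropy. Hence $\delta=\Omega(1)$ for large $w$.
\end{proof}

\begin{lemma}\label{lem:full}
A query with a full conflict needs time $\Omega(\log_w n)$.
\end{lemma}

\begin{proof}
Let $J$ be the $\mathcal J$-class containing $e$ and $m$. Replace $a_i$ by $a_iet$, and $b_i$ by $teb_i$. By \eqref{eq:ids}, this does not
change the tuples $a_igb_i$, and the new elements still lie in $J$. We now have $a_0\LL et\LL a_1$ and $b_0\RR te\RR b_1$, in addition to
$a_0\RR m\RR a_1$.

Let $f_i=eb_0\tau a_i$, so that $a_0f_i=m\tau a_i=a_i$. Let $Z$ be the set of elements related to $a_0$ by both $\RR$ and $\LL$. For
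$x=va_0\in Z$, we have $xf_0=x$ and $xf_1=va_1$. Since $a_1\RR a_0$, we get $va_1\RR x$. In particular $va_1\in J$, so
$va_1\LL a_1\LL a_0$. Thus $xf_1\in Z$. By Lemma~\ref{lem:green}(a), right multiplication by $f_1$ is a permutation of $Z$. Let $q$ be its
order.

We store
\[ \alpha\;\;a_0\;\;s_1\,s_2\cdots s_k\;\;eb_0\;\;\beta, \]
where each \emph{slot} $s_j$ holds a bit $i$, and consists of a copy of $g$ followed by $b_0\tau a_i$. The slot has value $f_i$. We use the
last $q$ slots to keep the total number of ones divisible by $q$. Then the word between $\alpha$ and $\beta$ has value $a_0eb_0=m$.

Place the cuts in the copy of $g$ in slot $j$, and let $\sigma$ be the number of ones before that slot. The query sees
\[ \alpha\;a_0f_1^{\sigma}\;g\;z\;\beta, \]
where $b_0$ is a prefix of $z$ and $a_0f_1^\sigma ez=m$. Hence $z\in J$ and $z\RR b_0$. By Lemma~\ref{lem:green}(a), $z$ is determined by
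$\sigma\bmod q$. In particular, $z=b_0$ for $\sigma\equiv0$, and $z=b_1$ for $\sigma\equiv1$. So the answer is $\varphi(\sigma)$, for a
function $\varphi$ of period $q$ with $\varphi(0)\ne\varphi(1)$.

Let $q'\ge2$ be the least period of $\varphi$. Run $q$ copies of the structure, with $0,1,\dots,q-1$ additional ones in reserved slots at the
front. Their answers determine $\sigma\bmod q'$. We can therefore simulate an array of $\Theta(n)$ entries of $\mathbb Z_{q'}$, writing each
entry in unary in $q'$ slots. Initialization takes $O(n)$ updates, an assignment takes $O(1)$ updates, and a prefix sum takes $O(1)$ queries.
Now apply Lemma~\ref{lem:sums}.
\end{proof}

Lemmas~\ref{lem:pred} and~\ref{lem:full} give the lower bounds for classes II, III and IV. This completes the proof of
Theorem~\ref{thm:main}.

\section{Range Queries for Regular Languages}

We finish by proving Corollary~\ref{cor:infix}. Let $L=\eta^{-1}(A)$ with $A\subseteq M$, so that $F(m_0,m_1,m_2)$ tells whether $m_1\in A$.

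First let $L=\Sigma^*K\Sigma^*$. Then $A$ is a union of $\mathcal J$-classes, so it is enough to find the level of the query interval. This
level is at least $k$ exactly when the interval contains a $k$-window. Keep the last elements of the $k$-windows in a linked list and a range
reporting structure, and enumerate up to $c$ of them inside the interval. If there are $c$, the interval contains a $k$-window by
Lemma~\ref{lem:height}. Otherwise we inspect each of these windows. This takes constant time, and a Boolean combination of such languages
takes constant time as well. By Theorem~\ref{thm:main}, the query is in class I.

Conversely, suppose that $L$ is not such a Boolean combination. For each $x\in M$, the words whose value has $x$ as a factor form a language
$\Sigma^*K\Sigma^*$ with $K$ regular. Hence $A$ is not a union of $\mathcal J$-classes. In a finite monoid, any two elements of a
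$\mathcal J$-class are joined by an $\RR$-step followed by an $\LL$-step \cite{pin}. By symmetry, we may therefore assume that $x\RR y$ with
$x\in A$ and $y\notin A$.

Write $y=xu$ and $x=yv$, and let $E=(uv)^j$ be idempotent, with $j\ge1$. The pairs $(E,E)$ and $(Eu,\,v(uv)^{j-1}E)$ are frames for the core
$(1,1)$, and both have value $E$. Take $\alpha=(1,x)$ and $\beta=1$. With the first frame, the query interval has value $xE=x$. With the second,
it has value $xEu=y$. This is an empty conflict, so the query is in class III or IV. \qed

\end{document}
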